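\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{qu}{Question}
\newtheorem{cl}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\clo}{cl}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Counting the weights of matroid bases\\ via relaxing the partition structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kneser's addition theorem bounds from below the number of distinct basis weights of a partition matroid whose elements are weighted by an abelian group. In 1990, Schrijver and Seymour conjectured that the bound extends to all matroids. Among finite groups, this was known for cyclic groups of prime power order and for groups whose order is a product of two primes.

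We prove the conjecture for every matroid of rank $r$ and every abelian group in which no nonzero element has order less than $r$. This includes $\Z_p^n$ for all $n$ and all primes $p\ge r$. The case of smaller torsion remains open. The proof turns the matroid into a partition matroid one class at a time, and changes the labels of its elements between the steps.
\end{abstract}

\section{Introduction}

Our matroid terminology follows \cite{Oxley}. The rank function and the closure operator of a matroid $M$ are denoted by $r$ and $\clo$, and its rank by $r(M)$. All groups are abelian. The \textbf{stabilizer} of a finite nonempty subset $A$ of a group $G$ is $\stab(A)=\{t\in G\mid A+t=A\}$. A set $A$ is \textbf{$K$-periodic} for a subgroup $K$ if $A+K=A$, and it is \textbf{aperiodic} if its stabilizer is trivial. The basic lower bound on the size of a sumset is due to Kneser \cite{Kneser}, see also \cite[Theorem~6.1]{Gry}.

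\begin{thm}{\normalfont(Kneser)}\label{thm:kneser}
Let $A_1,\dots,A_j$ be finite nonempty subsets of a group, where $j\ge1$, and let $H=\stab(A_1+\dots+A_j)$. Then $|A_1+\dots+A_j|\ge\sum_{i=1}^j|A_i+H|-(j-1)|H|$.
\end{thm}

Given a matroid $M$ on ground set $E$ and a function $w\colon E\to G$, the \textbf{weight} of a basis is the sum of the values of $w$ on its elements. Let $w(M)$ be the set of basis weights. A sumset is the set $w(M)$ of a partition matroid with one class for each summand. Schrijver and Seymour \cite{SS} proposed that Theorem~\ref{thm:kneser} does not depend on this partition structure. We state their conjecture in the form given in \cite{DGM}.

\begin{conj}{\normalfont(Schrijver and Seymour)}\label{conj:ss}
Let $M$ be a matroid on $E$, let $w\colon E\to G$, and let $H=\stab(w(M))$. Then
\[|w(M)|\ge|H|\Big(\sum_{Q\in G/H}r(w^{-1}(Q))-r(M)+1\Big).\]
\end{conj}

Schrijver and Seymour proved the conjecture for groups of prime order, which already contains the Cauchy--Davenport theorem and the prime case of the Erd\H{o}s--Ginzburg--Ziv theorem. DeVos, Goddyn and Mohar \cite{DGM} proved it for uniform matroids with added parallel elements. They also proved it for all matroids when $G$ is cyclic of prime power order or $|G|$ is a product of two primes. Hamidoune and da Silva \cite{HdS} treated cyclic groups in which every nonzero difference of two values of $w$ is a generator.

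Interest in the problem returned when Liu and Xu \cite{LX} used it to find bases of prescribed weight, see also \cite{GMOSY}. Recently, Liu, Oki and Xu \cite{LOX} obtained the algorithmic consequences without the conjecture. They did so by proving $|w(M)|\ge\sum_g r(w^{-1}(g))-r(M)+1$ whenever some weight is attained by exactly one basis, and they list Conjecture~\ref{conj:ss} as open beyond the groups of \cite{DGM}. In particular, it was not known for $\Z_p^3$ with any prime $p$.

Our approach resembles the work of B\'erczi and Schwarcz \cite{BS} on a different question, covering by common independent sets. They relaxed strong base orderability in two ways. The matroid is replaced by a graph whose stable sets are independent, and the given bases may be rechosen before such a graph is required to exist. We use two analogous moves, though none of their theorems. Our graph is a disjoint union of cliques, that is, a partition matroid, so Theorem~\ref{thm:kneser} applies to it. A fixed weighting turns out to be too rigid for this. We therefore modify the instance as the cliques are split off, preserving only that one forbidden weight is not attained.

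\paragraph{Our contribution.} We settle the conjecture for groups that have no small torsion.

\begin{thm}\label{thm:main}
Conjecture~\ref{conj:ss} holds if the order of every nonzero element of $G$ is at least the largest rank of a connected component of $M$.
\end{thm}

Infinite order is allowed, and no representability or exchange property of $M$ is assumed. The theorem falls short of the full conjecture: it says nothing, for example, about connected matroids of rank at least three over $\Z_2^n$.

First, in Section~\ref{sec:systems}, we introduce objects that interpolate between matroids and sumsets, and measure how far they are from being periodic. Second, in Section~\ref{sec:labels}, we prove a strengthening of Theorem~\ref{thm:main} by induction. Its new ingredient is an inequality saying that if contracting some element makes the instance nearly periodic, then the conjectured bound holds with room to spare. Section~\ref{sec:conc} identifies an inequality that would remove the assumption on $G$.

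\section{Relaxing the partition structure: systems and holes}\label{sec:systems}

Until Section~\ref{sec:appl}, all groups are finite.

\subsection{Labeled matroids and systems}

A \textbf{labeled matroid} over $G$ is a matroid $M$ together with flats $V_g$ $(g\in G)$ whose union is spanning. For $P\subseteq G$, we write $V_P=\clo(\bigcup_{g\in P}V_g)$. A \textbf{point} is a non-loop element, and the set of \textbf{labels} of a point $u$ is $X_u=\{g\mid u\in V_g\}$. This set may be empty. A \textbf{labeled basis} is a basis $B$ with a choice of $g_b\in X_b$ for each $b\in B$, and its weight is $\sum_{b\in B}g_b$. The set of these weights is denoted by $\Sigma(M)$. If $r(M)=0$, then $\Sigma(M)=\{0\}$.

\begin{lem}\label{lem:rep}
If $V_g=\clo(E_g)$ for every $g$, then each member of $\Sigma(M)$ is the weight of a labeled basis with $b\in E_{g_b}$ for all $b$.
\end{lem}
\begin{proof}
Let $b$ be an element of a labeled basis $B$. As $b\in\clo(E_{g_b})$, some element of $E_{g_b}$ lies outside $\clo(B\setminus\{b\})$, and it can replace $b$ with the same label. Repeat this for each element of $B$.
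\end{proof}

In particular, the flats $V_g=\clo(w^{-1}(g))$ give $\Sigma(M)=w(M)$. We use four operations. The statements on $\Sigma$ all follow from Lemma~\ref{lem:rep}.

\begin{enumerate}[label=(O\arabic*)]\itemsep0em
\item\label{o:con} \textbf{Contracting} a point $u$ gives $M/u$ with flats $\clo(V_g\cup\{u\})\setminus\{u\}$. The set $X_u+\Sigma(M/u)$ is contained in $\Sigma(M)$, and it contains the weight of every labeled basis through $u$.
\item\label{o:quo} For a subgroup $H$, the \textbf{quotient} $M_H$ is the labeled matroid over $G/H$ with flats $V_{g+H}$. The set $\Sigma(M_H)$ is the image of $\Sigma(M)$ in $G/H$.
\item\label{o:add} \textbf{Adding the label} $g$ to a point $u$ replaces $V_g$ by $\clo(V_g\cup\{u\})$. This does not change $M/u$, and it changes $\Sigma(M)$ to $\Sigma(M)\cup(g+\Sigma(M/u))$.
\item\label{o:ext} If $r(V_g)>0$, the \textbf{principal extension} into $V_g$ adds a point $u$ with $X_u=\{g'\mid V_g\subseteq V_{g'}\}$. Each flat is replaced by its closure in the extension. Neither $\Sigma(M)$ nor the rank of any set of old elements changes.
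\end{enumerate}

\begin{rem}\label{rem:flag}
Contract the elements of a basis $b_1,\dots,b_n$ in turn, and let $X_i$ be the set of labels of $b_i$ when it is contracted. By \ref{o:con}, we have $X_1+\dots+X_n\subseteq\Sigma(M)$, and $\sum_i|X_i|=\sum_g r(V_g)$. Thus $n$ disjoint cliques on $X_1,\dots,X_n$ form a graph whose maximal stable sets have weights in $\Sigma(M)$. This reduction is not new, see for instance \cite{LOX}. It proves the conjecture whenever $X_1+\dots+X_n$ is aperiodic.

However, the sumset may be periodic for every ordered basis. Let $M$ consist of the nonzero vectors of $G=\Z_p^n$, $n\ge2$, each labeled by itself. Then $\Sigma(M)=G\setminus\{0\}$ is aperiodic, while $X_1+\dots+X_n$ is always the complement of a hyperplane.
\end{rem}

A \textbf{system} $\cS=(M;A_1,\dots,A_j)$ consists of a labeled matroid and $j\ge0$ nonempty subsets of $G$. Its \textbf{rank} is $r(M)+j$, and $\Sigma(\cS)=\Sigma(M)+A_1+\dots+A_j$. Each $A_i$ can be regarded as a one-point labeled matroid with label set $A_i$, a clique that has already been split off. By a point of $\cS$ we always mean a point of $M$. The system $\cS/u$ is obtained by contracting $u$ in $M$. The system $\cS_H$ consists of $M_H$ and the images of the sets $A_i$.

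\subsection{Holes}

Proofs of Kneser-type results often count the elements missing from the cosets that a set meets, see \cite{DGM,Gry}. For a subgroup $K$, we define the number of \textbf{$K$-holes} of a set, of a labeled matroid and of a system by
\[h_K(A)=|A+K|-|A|,\qquad h_K(M)=\sum_{g\in G}\big(r(V_{g+K})-r(V_g)\big),\qquad h_K(\cS)=h_K(M)+\sum_{i=1}^jh_K(A_i).\]
For a point $u$, let $X_u^K=\{g\mid u\in V_{g+K}\}$. This set is $K$-periodic, contains $X_u+K$, and grows with $K$.

\begin{lem}\label{lem:holes}
Let $\cS$ be a system, and let $J$, $K$, $H$ be subgroups.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item If $J\le K$, then $h_K(\cS)=h_J(\cS)+|J|\cdot h_{K/J}(\cS_J)$.
\item If $u$ is a point, then $h_K(\cS)=h_K(\cS/u)+|X_u^K\setminus X_u|$.
\item If $J=K\cap H$, then $|J|\cdot h_{(K+H)/H}(\cS_H)\le h_K(\cS)-h_J(\cS)$.
\end{enumerate}
\end{lem}
\begin{proof}
Viewing the sets $A_i$ as labeled matroids, it suffices to consider a labeled matroid. Part (a) follows by inserting $r(V_{g+J})$ in each term of the sum. Part (b) holds because contracting $u$ lowers the rank of $V_P$ by one if $u\in V_P$, and leaves it unchanged otherwise. For (c), let $C$ be an $H$-coset. By submodularity,
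\[r(V_{C+K})-r(V_C)\le\sum_P\big(r(V_{P+K})-r(V_P)\big),\]
where $P$ ranges over the $J$-cosets in $C$. Summing over $C$ gives $h_{(K+H)/H}(\cS_H)\le h_{K/J}(\cS_J)$, and (a) applies.
\end{proof}

\subsection{Unions of sumsets}

The next lemma is a step in the classical proof of Theorem~\ref{thm:kneser}, see \cite[Chapter~4]{Ruzsa}. We include the argument for completeness.

\begin{lem}{\normalfont(Kneser)}\label{lem:union}
If $C$ is the union of nonempty sets $C_1,\dots,C_t$, then $|C|+|\stab(C)|\ge\min_i(|C_i|+|\stab(C_i)|)$.
\end{lem}
\begin{proof}
By induction, we may assume that $t=2$. Let $H_i=\stab(C_i)$ and $m_i=|H_i|$. After factoring out $H_1\cap H_2$, we may assume that this intersection is trivial, and that $m_1\le m_2$. The case $C_2\subseteq C_1$ is clear. Otherwise, we show that $|C\setminus C_i|\ge m_i-1$ for some $i$.

A coset of $H_1+H_2$ that meets $C_2\setminus C_1$ is a grid whose $m_2$ rows are $H_1$-cosets and whose $m_1$ columns are $H_2$-cosets. Suppose that $C_1$ contains $x<m_2$ rows and $C_2$ contains $y>0$ columns. Then $|C\setminus C_1|\ge y(m_2-x)$ and $|C\setminus C_2|\ge x(m_1-y)$. If $x=0$ or $y=m_1$, the first bound is at least $m_1$. Otherwise, the product of the two bounds is at least $(m_1-1)(m_2-1)$.
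\end{proof}

We apply it to two sets that together nearly fill some cosets. For a coset $Q$, we write $A_Q=A\cap Q$.

\begin{lem}\label{lem:cross}
Let $A,Y\subseteq G$ and $Z=A\cup Y$. Let $Q,Q'$ be cosets of a subgroup $J$ such that $A_Q$, $Y_Q$ and $A_{Q'}$ are nonempty. If $F=(A_{Q'}+Y_Q)\cup(A_Q+Y_{Q'})$ is aperiodic, then $h_J(F)\le h_J(Z)+1$.
\end{lem}
\begin{proof}
As $F$ lies in the coset $Q+Q'$, we have $h_J(F)=|J|-|F|$. If $Y_{Q'}=\emptyset$, then $|F|\ge|A_{Q'}|=|Z_{Q'}|$. If $Q=Q'$, then $|F|\ge|Z_Q|-1$ by Theorem~\ref{thm:kneser}. In both cases we are done.

In the remaining case we use a variant of the Dyson transform. For $d\in A_{Q'}-A_Q$, let
\[C_d=\big(A_{Q'}\cap(A_Q+d)\big)+\big(Y_Q\cup(Y_{Q'}-d)\big).\]
Each $C_d$ is a nonempty subset of $F$. For $a\in A_Q$ and $a'\in A_{Q'}$, the set $C_{a'-a}$ contains both $a'+Y_Q$ and $a+Y_{Q'}$, so these sets cover $F$. Every element of $Z_{Q'}\cap(Z_Q+d)$ belongs to $A_{Q'}\cap(A_Q+d)$ or to $(Y_Q+d)\cup Y_{Q'}$. Hence Theorem~\ref{thm:kneser} gives
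\[|C_d|+|\stab(C_d)|\ge|Z_{Q'}\cap(Z_Q+d)|\ge|Z_Q|+|Z_{Q'}|-|J|.\]
By Lemma~\ref{lem:union}, the same lower bound holds for $|F|+1$. Therefore $h_J(F)\le(|J|-|Z_Q|)+(|J|-|Z_{Q'}|)+1\le h_J(Z)+1$.
\end{proof}

\section{Relaxing the fixed labels: primitive systems}\label{sec:labels}

Let $\cS$ be a system of rank $R$, let $L$ be a nontrivial subgroup, and let $z\in G$. We call $(\cS,L,z)$ \textbf{primitive} if $z\notin\Sigma(\cS)$, but $\Sigma(\cS)$ meets $z+K$ for every nontrivial subgroup $K\le L$. Its \textbf{excess} is
\[\eps=(R-1)|L|-h_L(\cS).\]
Primitive triples arise from any coset that is only partly covered:
\begin{enumerate}[label=(P)]
\item\label{p:max} Suppose that $s\notin\Sigma(\cS)$ and $\Sigma(\cS)$ meets $s+K$. If $J\le K$ is maximal such that $\Sigma(\cS)$ is disjoint from $s+J$, then $(\cS_J,K/J,s+J)$ is primitive.
\end{enumerate}

\begin{thm}\label{thm:tech}
Let $(\cS,L,z)$ be primitive with rank $R$ and excess $\eps$, and suppose that every prime divisor of $|G|$ is at least $R-1$. Then
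\begin{enumerate}[label=(\alph*)]\itemsep0em
\item $\eps\le R-2$, or equivalently, $h_L(\cS)\ge(R-1)(|L|-1)+1$;
\item $h_K(\cS/v)\ge\eps(|K|-1)$ for every point $v$ and every subgroup $K\le L$.
\end{enumerate}
\end{thm}

Part (a) with $L=G$ gives Theorem~\ref{thm:main}, while part (b) is what makes the induction work. The assumption on $|G|$ passes to quotient groups and to systems of smaller rank, so it holds for all auxiliary systems below.

\begin{rem}
A single contraction can destroy all $K$-holes. Let $p\ge3$ be a prime, $G=\Z_p^2$, and let $Q_1,\dots,Q_p$ be the cosets of a subgroup $K$ of order $p$. Fix $z\in Q_1+\dots+Q_p$. Replace the $i$th edge of a $p$-cycle by parallel edges, one for each label in $Q_i$, and call a cycle balanced if it has length $p$ and weight $z$. Let $M$ be the lift matroid of this biased graph \cite{Zas}, extended by its extra point $v$. Then $\Sigma(M)=G\setminus\{z\}$ and $h_K(M/v)=0$. The excess for $L=G$ is $0$, so (b) is tight, while (a) has slack $p-2$.
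\end{rem}

\subsection{Sumsets and new labels}

We start with the case in which every clique has been split off.

\begin{lem}\label{lem:base}
Theorem~\ref{thm:tech} holds if $r(M)=0$.
\end{lem}
\begin{proof}
Part (b) is vacuous, and (a) is clear for $j=0$. Let $j\ge1$ and suppose that (a) fails. Choose a minimal nontrivial $K\le L$ with $h_K(\cS)\le(j-1)(|K|-1)$. Then $h_K(\cS)-h_J(\cS)\le(j-1)(|K|-|J|)$ for every $J\le K$.

Take $a_i\in A_i$ with $\sum_ia_i\in z+K$, and let $B_i=A_i\cap(a_i+K)$. The set $B=B_1+\dots+B_j$ lies in $z+K$, so $J=\stab(B)$ is a subgroup of $K$. Since $|K|-|B_i+J|\le h_K(A_i)-h_J(A_i)$, Theorem~\ref{thm:kneser} gives
\[|B|\ge j|K|-(j-1)(|K|-|J|)-(j-1)|J|=|K|.\]
Thus $z\in B\subseteq\Sigma(\cS)$, a contradiction.
\end{proof}

Splitting off a clique may create holes that were not present in $\cS/v$. The next lemma says that a hole of the new clique need not be counted if it is a label of $v$. This is where the labels get changed.

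\begin{lem}\label{lem:gain}
Suppose that Theorem~\ref{thm:tech} holds for all systems whose matroid has rank at most $t$. Let $(\cT,L,z)$ satisfy the assumptions of that theorem, with a matroid of rank $t$ and excess $e$. Let $A$ be one of the sets of $\cT$, let $v$ be a point, and let $\cW$ be obtained from $\cT/v$ by omitting $A$. If $K\le L$ and $Y\subseteq X_v\setminus A$ satisfy $A\cap(Y+K)\cap X_v=\emptyset$, then
\[h_K(\cW)+h_K(A\cup Y)\ge e(|K|-1).\]
\end{lem}
\begin{proof}
Let $R$ be the rank of $\cT$, so that $\cW$ has rank $R-2$ and $e\le R-2$. Put $Z=A\cup Y$. Suppose that the statement fails, and choose a minimal subgroup $J\le K$ with
\begin{equation}\label{eq:J}
h_J(\cW)+h_J(Z)<e(|J|-1).
\end{equation}
Note that $J$ is nontrivial. We call a $J$-coset \textbf{split} if it meets both $A$ and $Y$. We first show that every split coset $Q$ satisfies
\begin{equation}\label{eq:safe}
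z\notin Q+A+\Sigma(\cW).
\end{equation}

Let $Q'$ be a $J$-coset meeting $A$, and let $F=(A_{Q'}+Y_Q)\cup(A_Q+Y_{Q'})$. By \ref{o:con}, the set $F+\Sigma(\cW)\subseteq Y+A+\Sigma(\cW)$ does not contain $z$. As $F+J=Q+Q'$, it suffices to show that $F+\Sigma(\cW)$ is $J$-periodic.

If it is not, apply \ref{p:max} to the system of rank $R-1$ obtained by appending $F$ to $\cW$. We get a proper subgroup $J'<J$ such that the quotient of this system by $J'$ is primitive with respect to $J/J'$ and some target. Let $k=|J/J'|$, and write $\bar h$ for the number of $J/J'$-holes in the quotient. Theorem~\ref{thm:tech}(a) gives
\[\bar h(\cW)+\bar h(F)\ge(R-2)(k-1)+1.\]
The image of $F$ lies in a single coset of $J/J'$, so it is aperiodic by primitivity. Hence $\bar h(F)\le\bar h(Z)+1$ by Lemma~\ref{lem:cross}. On the other hand, \eqref{eq:J}, the minimality of $J$ and Lemma~\ref{lem:holes}(a) give
\[\bar h(\cW)+\bar h(Z)<e(k-1)\le(R-2)(k-1).\]
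These three inequalities are contradictory, which proves \eqref{eq:safe}.

Let $m$ be the number of split cosets. For each split coset $Q$, choose a label in $A_Q$ and add it to $v$, and denote the resulting system by $\cT'$. By \ref{o:add} and \eqref{eq:safe}, the triple $(\cT',L,z)$ is primitive. Each chosen label $g$ lies in $A\cap(Y+K)$, so $v\notin V_g$, while $v\in V_{g+L}$. Thus each addition removes exactly one $L$-hole, and $\cT'$ has excess $e+m$. Finally, $h_J(A)\le h_J(Z)+m(|J|-1)$ and $\cT'/v=\cT/v$. By \eqref{eq:J},
\[h_J(\cT'/v)=h_J(\cW)+h_J(A)<(e+m)(|J|-1),\]
contradicting Theorem~\ref{thm:tech}(b).
\end{proof}

\subsection{Splitting off a clique}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Among all counterexamples, choose one that minimizes $r(M)$, and then $h_L(\cS)$. By Lemma~\ref{lem:base}, we have $r(M)\ge1$. A principal extension preserves both the failure of the theorem and these two parameters. Hence we may assume that $M$ contains a point as in \ref{o:ext} for every flat $V_g$ of positive rank.

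For a point $u$ with $X_u\ne\emptyset$, let $H_u=L\cap\stab(X_u)$.

\begin{cl}\label{cl:sat}
For $K\le L$, the set $X_u+\Sigma(\cS/u)$ is disjoint from $z+K$ if and only if $K\le H_u$.
\end{cl}
\begin{proof}
The set does not contain $z$, which proves the `if' direction. Suppose that it is disjoint from $z+K$, and that there is a label $g\in(X_u+K)\setminus X_u$. Then $z\notin g+\Sigma(\cS/u)$, so adding $g$ to $u$ preserves primitivity. This removes one $L$-hole and so increases $\eps$ by one.

For any point $v$ and subgroup $K'$, the rank of $V_{g+K'}$ in $M/v$ can increase only if that of $V_g$ does. So $h_{K'}(\cS/v)$ increases by at most $|K'|-1$. The new system is therefore a counterexample with fewer $L$-holes, a contradiction.
\end{proof}

For each nontrivial $K\le L$, the set $\Sigma(\cS)$ meets $z+K$. Applying \ref{o:con} and Claim~\ref{cl:sat} to an element of a corresponding labeled basis, we see that
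\begin{equation}\label{eq:exists}
\text{some point $u$ has $X_u\neq\emptyset$ and $K\not\le H_u$.}
\end{equation}

Whenever $X_u\ne\emptyset$ and $H=H_u\ne L$, we split off the clique $X_u$ and factor out $H$:
\[\cT_u=(M/u;A_1,\dots,A_j,X_u)_H.\]
By Claim~\ref{cl:sat}, the triple $(\cT_u,L/H,z+H)$ is primitive. It has rank $R$ and a matroid of smaller rank, so its excess $\eps_u$ is at most $R-2$. By Lemma~\ref{lem:holes}(b) and (a), and as $h_H(X_u)=0$,
\[h_L(\cS)\ge h_L(\cS/u)+h_L(X_u)=h_H(\cS/u)+|H|\cdot h_{L/H}(\cT_u).\]
In terms of excesses, this reads
\begin{equation}\label{eq:child}
|H|\cdot\eps_u\ge\eps+h_H(\cS/u).
\end{equation}

Let $\mu$ be the largest integer such that $\mu\le R-1$ and
\begin{equation}\label{eq:mu}
h_K(\cS/v)\ge(\mu-1)(|K|-1)\quad\text{for all points $v$ and all $K\le L$.}
\end{equation}
As $\cS$ is a counterexample, $\eps\ge\mu$. Now \eqref{eq:child} and \eqref{eq:mu} give $|H|\eps_u>|H|(\mu-1)$, so
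\begin{equation}\label{eq:range}
\mu\le\eps_u\le R-2
\end{equation}
whenever $\cT_u$ is defined. By \eqref{eq:exists}, it is defined for some $u$. Thus $\mu<R-1$, and by the maximality of $\mu$ there are a point $v$ and a nontrivial subgroup $K\le L$ with
\begin{equation}\label{eq:anchor}
h_K(\cS/v)<\mu(|K|-1).
\end{equation}
Fix such a pair with $|K|$ minimal. Then $h_J(\cS/x)\ge\mu(|J|-1)$ for every point $x$ and every proper subgroup $J<K$. In particular,
\begin{equation}\label{eq:stable}
h_K(\cS/v)-h_J(\cS/v)<\mu(|K|-|J|)\quad\text{for all $J<K$.}
\end{equation}

\begin{cl}\label{cl:v}
The set $X_v$ is $K$-periodic, and $\eps\ge\mu+1$.
\end{cl}
\begin{proof}
The system $\cS/v$ has rank $R-1$. Suppose that $\Sigma(\cS/v)$ is not $K$-periodic. Then \ref{p:max}, part (a) of the theorem and Lemma~\ref{lem:holes}(a) give some $J<K$ with $h_K(\cS/v)-h_J(\cS/v)>(R-2)(|K|-|J|)$. This contradicts \eqref{eq:stable}, as $\mu\le R-2$. So $\Sigma(\cS/v)$ is $K$-periodic, and by Claim~\ref{cl:sat} so is $X_v$, which may be empty.

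Consequently $|X_v^K\setminus X_v|$ is divisible by $|K|$. By Lemma~\ref{lem:holes}(b) and (a),
\[h_K(\cS/v)\equiv h_K(\cS)\equiv h_L(\cS)\equiv-\eps\pmod{|K|}.\]
If $\eps=\mu$, then $\mu(|K|-1)-h_K(\cS/v)$ is divisible by $|K|$. But this number lies between $1$ and $|K|-1$ by \eqref{eq:anchor} and \eqref{eq:mu}.
\end{proof}

Next we choose the clique to be split off. Call a label $g$ \textbf{irregular} if $V_g\not\subseteq V_{g+t}$ for some $t\in K$. By \eqref{eq:exists}, an irregular label exists. Let $g_0$ be an irregular label whose flat $U=V_{g_0}$ has maximum rank. Let $u$ be a point whose label set is $X=\{g\mid U\subseteq V_g\}$, and put $H=H_u$.

Since $g_0+K\not\subseteq X$, we have $K\not\le H$, so $\cT_u$ is defined. Also, $u$ is neither equal nor parallel to $v$, because $X_v$ is $K$-periodic and $X$ is not. If $g\in X$ and $g+K\not\subseteq X$, then $g$ is irregular, and so $V_g=U$ by the choice of $g_0$. The set of such labels is $H$-periodic, hence
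\begin{equation}\label{eq:flat}
V_g=V_{g+H}=U\quad\text{whenever $g\in X$ and $g+K\not\subseteq X$.}
\end{equation}

We write a bar for images in $G/H$. Define
\[Z_0=\{g\in X+K\mid u\in\clo(V_g\cup\{v\})\},\qquad Z=Z_0+H,\qquad Y=Z\setminus X.\]
Thus $X\subseteq Z\subseteq X+K$, and all three of these sets, as well as $Y$, are $H$-periodic. Let $\cW=\cS/v/u$, and put
\[J=K\cap H,\qquad k=|K/J|=|\bar K|,\qquad n=|H/J|,\qquad a=h_{\bar K}(\cW_H),\qquad c=h_{\bar K}(\bar Z).\]
Here $k\ge2$, and $c$ is the number of $H$-cosets in $(X+K)\setminus Z$.

\begin{cl}\label{cl:lower}
$a+c\ge\eps_u(k-1)$.
\end{cl}
\begin{proof}
We apply Lemma~\ref{lem:gain} to $\cT_u$, with the set $\bar X$, the point $v$, the subgroup $\bar K$ and the labels $\bar Y$. If $Y=\emptyset$, its conditions hold trivially, so assume that $Y\ne\emptyset$.

Each $H$-coset in $Y$ contains some $g\in Z_0\setminus X$. For such a label, $u\in\clo(V_g\cup\{v\})\setminus V_g$, so $v\in\clo(V_g\cup\{u\})$ by the exchange property of closure. Hence $\bar Y$ consists of labels of $v$ in $\cT_u$.

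Next, $v\notin U$. Indeed, take $g\in Z_0\setminus X$ and $g'\in X\cap(g+K)$. By \eqref{eq:flat}, we have $V_{g'}=U$. If $v\in U$, then $g'\in X_v$, and so $g\in X_v$ by Claim~\ref{cl:v}. This gives $u\in\clo(V_g\cup\{v\})=V_g$, contradicting $g\notin X$.

Finally, let $g\in X\cap(Y+K)$. Then $g+K\not\subseteq X$, so $\clo(V_{g+H}\cup\{u\})=U$ by \eqref{eq:flat}. As $v\notin U$, the coset $g+H$ is not a label of $v$ in $\cT_u$. The conditions of the lemma are met, and the claim follows.
\end{proof}

\begin{cl}\label{cl:upper}
$a<\mu(k-1)$ and $a+nc\le\mu k-1$.
\end{cl}
\begin{proof}
By Lemma~\ref{lem:holes}(c), we have $|J|a\le h_K(\cW)-h_J(\cW)$. Apply Lemma~\ref{lem:holes}(b) to the point $u$ of $\cS/v$. As $J\le K$, the contraction of $u$ removes at least as many $K$-holes as $J$-holes. Thus $|J|a\le h_K(\cS/v)-h_J(\cS/v)$, and \eqref{eq:stable} gives the first inequality.

In $M/v$, the point $u$ lies in the flat $V_{g+K}$ for each $g\in X+K$, but a member of $(X+K)\setminus Z$ is not a label of $u$. So the contraction of $u$ removes at least $c|H|$ of the $K$-holes. By \eqref{eq:anchor},
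\begin{equation}\label{eq:count}
|J|(a+nc)=|J|a+c|H|\le h_K(\cS/v)-h_J(\cW)<\mu|K|,
\end{equation}
which gives the second inequality.
\end{proof}

We finish by contradicting Claim~\ref{cl:lower} in each of three cases. Recall from \eqref{eq:range} that $\eps_u\ge\mu$. By the assumption on $|G|$, every divisor of $|G|$ other than $1$ is at least $R-1$, and hence exceeds $\mu$.

If $c=0$, then $a+c<\mu(k-1)$ by Claim~\ref{cl:upper}.

If $c\ge1$ and $n\ge2$, then $n>\mu$, and Claim~\ref{cl:upper} gives
\[a+c\le\mu k-1-(n-1)c\le\mu k-n<\mu(k-1).\]

If $n=1$, then $H=J$ is a proper subgroup of $K$, so $h_H(\cS/u)\ge\mu(|H|-1)$. By \eqref{eq:child} and Claim~\ref{cl:v}, we get $|H|\eps_u>|H|\mu$, that is, $\eps_u\ge\mu+1$. Since $k>\mu$, Claim~\ref{cl:upper} gives
\[a+c\le\mu k-1<(\mu+1)(k-1)\le\eps_u(k-1).\]
This completes the proof.
\end{proof}

\subsection{Applications for basis weights}\label{sec:appl}

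\begin{proof}[Proof of Theorem~\ref{thm:main}]
The stabilizer $H$ of $w(M)$ is finite, so $G/H$ also satisfies the assumption on orders. Passing to $G/H$, we may assume that $S=w(M)$ is aperiodic. We need to show that
\begin{equation}\label{eq:goal}
|S|-1\ge\sum_g r(w^{-1}(g))-r(M).
\end{equation}
The set $S$ is the sum of the weight sets of the components of $M$, so these sets are aperiodic too. The right side of \eqref{eq:goal} is additive over components. By Theorem~\ref{thm:kneser}, we may therefore assume that $M$ is connected.

We may also assume that $G$ is generated by $w(E)$, so $G=\Z^d\times G_0$ with $G_0$ finite. Reduce $\Z^d$ modulo a prime $q\ge r(M)$ that is large enough for the reduction to be injective on $w(E)$ and on $S+S-S$. This changes neither side of \eqref{eq:goal}. The image of $S$ remains aperiodic: each of its periods is the image of some $t\in S-S$, and injectivity gives $t+S\subseteq S$, so $t=0$. Thus we may assume that $G$ is finite and that every prime divisor of $|G|$ is at least $r(M)$.

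If $G$ is trivial, then both sides of \eqref{eq:goal} are zero. Otherwise $S\ne G$, and we put $C=G\setminus(-S)$. An element $g$ lies outside $C+S$ if and only if $g-S\subseteq-S$, that is, if and only if $g=0$. Hence, with $V_g=\clo(w^{-1}(g))$, the triple $((M;C),G,0)$ is primitive and has rank $R=r(M)+1$. Theorem~\ref{thm:tech}(a) gives
\[r(M)|G|-\sum_g r(V_g)+|S|=h_G(M)+h_G(C)\ge r(M)(|G|-1)+1,\]
which is \eqref{eq:goal}.
\end{proof}

As a consequence, a rank condition on cosets guarantees bases of every weight, and in particular a zero-sum basis.

\begin{cor}
Let $G$ be a finite group whose order has no prime divisor smaller than $r(M)$. If $\sum_{Q\in G/H}r(w^{-1}(Q))\ge r(M)+|G/H|-1$ for every subgroup $H$, then $w(M)=G$.
\end{cor}
\begin{proof}
Use the condition for $H=\stab(w(M))$. Theorem~\ref{thm:main} gives $|w(M)|\ge|H|\cdot|G/H|$.
\end{proof}

\section{Conclusions}\label{sec:conc}

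We proved the conjecture of Schrijver and Seymour for all matroids over groups whose torsion is large compared with the rank. The argument compares the matroid with a partition matroid, but lets the labels change along the way. The change is what controls the points whose contraction is nearly periodic.

The assumption on the group is used only in the last two cases of the proof of Theorem~\ref{thm:tech}. There it compensates for discarding the term $h_J(\cW)$ in \eqref{eq:count}, which counts the holes left after two contractions.

\begin{qu}\label{qu:two}
Let $(\cS,L,z)$ be primitive with excess $\eps$, over an arbitrary finite group. Is it true that $h_J(\cS/u/v)\ge\eps(|J|-1)-|J|$ for every $J\le L$ and every independent pair of points $u,v$?
\end{qu}

A positive answer would prove Conjecture~\ref{conj:ss} in full. Together with \eqref{eq:anchor}, \eqref{eq:count} and $\eps\ge\mu+1$, it gives $a+nc\le\mu(k-1)$, and this settles both cases without any bound on $n$ or $k$. We have no proof of this inequality.

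The equality cases are also of interest. For groups of prime order they were studied in \cite{HdS}, and Theorem~\ref{thm:tech}(b) restricts them over the groups considered here.

\begin{qu}
Which weighted matroids attain equality in Theorem~\ref{thm:main}?
\end{qu}

\end{document}
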